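\documentclass{article}

\usepackage{amsmath,amssymb}

\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}\ }
\newcommand{\pf}[1]{\par\medskip\noindent\textit{#1}\ }
\newcommand{\qedbox}{\hfill$\square$\par\medskip}

\begin{document}

\title{A Short Construction of Sigma Functions\\ for Telescopic Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ayano \cite{Ayano} built the sigma function of a telescopic curve from a
symplectic basis of the first cohomology group whose coefficients are
polynomials in those of the defining equations. We give a short and
self-contained proof of the theorem that provides this basis. The derivative of
the Cauchy kernel of the curve fails to be symmetric by a polynomial. The second
kind differentials are read off from half of the coefficients of this
polynomial, and one residue identity gives their intersection numbers. The proof
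needs neither the normalized fundamental form nor period integrals.
\end{abstract}

\section{Introduction}

The sigma function of an algebraic curve is a modification of Riemann's theta
function that is closely tied to the equations of the curve. This makes it
useful in integrable systems and in number theory. Its construction rests on a
suitable basis of the first cohomology group, and the purpose of this paper is
to simplify that step for telescopic curves.

On a compact Riemann surface $C$ of genus $g$, a meromorphic differential
without residues is said to be of the second kind. Modulo exact differentials,
these form the $2g$-dimensional space $H^1(C,\mathbb{C})$ (cf.\ \cite{Lang}),
which carries the skew-symmetric pairing
\[
\eta\circ\eta'=\sum_{p\in C}\Res_p\Big(\int\eta\Big)\eta'.
\]
A basis $\{du_i,dr_i\}_{i=1}^g$ is called symplectic if
\begin{enumerate}
\item all the $du_i$ are holomorphic, and
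\item $du_i\circ du_j=0$, \ $du_i\circ dr_j=\delta_{ij}$, \ $dr_i\circ dr_j=0$.
\end{enumerate}

Klein \cite{Klein} introduced the hyperelliptic sigma functions. The theory was
carried over to $(n,s)$-curves by Buchstaber, Enolskii and Leykin \cite{BEL} and
by Nakayashiki \cite{Nakayashiki}, and to Miura's telescopic curves \cite{Miura}
by Ayano \cite{Ayano}. One starts from an explicit Cauchy kernel $\Omega(x,y)$
and looks for differentials $dr_i$ that make
$d_y\Omega(x,y)+\sum du_i(x)dr_i(y)$ symmetric. In \cite{Nakayashiki,Ayano} this
condition is written as a linear system. Its solvability is deduced from the
normalized fundamental form, a transcendental object, and a comparison with that
form is used again to prove that the basis is symplectic.

Algebraic treatments are also known. For plane curves, \^Onishi \cite{Onishi}
expands in a special local parameter and solves a triangular system, while
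Suzuki \cite{Suzuki} and Eynard \cite{Eynard} verify closed formulas. Komeda,
Matsutani and Previato \cite{KMP} handle general Weierstrass curves by means of
dual bases for the trace and the complementary module.

We prove Ayano's main theorem (Theorem 4.1 below, numbered as in \cite{Ayano})
in three steps.
\begin{enumerate}
\item By Cramer's rule, $\Omega$ can be written with any one of the affine
coordinates in place of the first. So branch points need no separate treatment.
\item The form $d_x\Omega(y,x)-d_y\Omega(x,y)$ is therefore given by a
polynomial of degree at most $4g-2$. In each of its terms the factor of smaller
degree is a holomorphic differential. Keeping the terms in which this factor
depends on $x$ gives $\sum du_i(x)dr_i(y)$, with no system to solve.
\item A residue of the resulting identity expresses any differential with a pole
only at infinity through the $du_i$ and $dr_i$, up to an exact one. The
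symplectic relations are two special cases.
\end{enumerate}

Several ingredients are borrowed. The kernel $\Omega$ and the estimate of its
pole at infinity come from \cite{Ayano}. The use of symmetry to remove the poles
at infinity, and the device of pairing a bilinear form with $du_j$ and $dr_j$,
come from \cite{Nakayashiki}. The identity (\ref{W}) below goes back to
Weierstrass (see \cite{Baker}), and it is also used in \cite{MK,KMP}. Our
coefficients are polynomials over $\mathbb{Z}$, but we claim no novelty for this
or for their triangular normalization (see \cite{Onishi,Ayano2}). Our
contribution is the direct route through the three steps above. Only textbook
results are assumed.

Section 2 describes the curves, and section 3 their holomorphic 1-forms.
Section 4 contains the main theorem and its proof. Section 5 deduces the basic
properties of the sigma function. The facts about the curves stated in section 2
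are proved in the Appendix. We write $\mathbb{N}$ for the set of non-negative
integers.

\section{Miura canonical form}

Let $t\ge2$ and let $A_t=(a_1,\dots,a_t)$ be a sequence of positive integers.
Put $d_i=\gcd(a_1,\dots,a_i)$ and $e_i=d_{i-1}/d_i$. We assume that $A_t$ is
telescopic, that is, $d_t=1$ and
\begin{equation}
e_ia_i\in a_1\mathbb{N}+\dots+a_{i-1}\mathbb{N}\qquad(2\le i\le t).\label{tel}
\end{equation}
Put
\[
S=a_1\mathbb{N}+\dots+a_t\mathbb{N},\qquad
N=\sum_{i=2}^te_ia_i-\sum_{j=1}^ta_j,
\]
\[
B(A_t)=\{(k_1,\dots,k_t)\in\mathbb{N}^t\mid k_i<e_i\text{ for }2\le i\le t\}.
\]
Let $X=(X_1,\dots,X_t)$ be variables with $\deg X_k=a_k$.

\head{Proposition 2.1} (cf.\ \cite{Miura}).
{\itshape Each $m\in S$ is the degree of exactly one monomial $\varphi_m(X)$
with exponent in $B(A_t)$. The monomial $\varphi_{e_ia_i}$ involves only
$X_1,\dots,X_{i-1}$. The set $\mathbb{N}\setminus S$ has $(N+1)/2$ elements.}

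\medskip
For a telescopic sequence, the Miura canonical form consists of the polynomials
\[
F_i(X)=X_i^{e_i}-\varphi_{e_ia_i}(X)
-\sum_{m\in S,\ m<e_ia_i}\lambda^{(i)}_m\varphi_m(X)\qquad(2\le i\le t).
\]
With $\deg\lambda^{(i)}_m=e_ia_i-m>0$, the polynomial
$F_i\in\mathbb{Z}[\lambda,X]$ is homogeneous of degree $e_ia_i$. The case $t=2$
gives the $(n,s)$-curves.

For complex values of the $\lambda^{(i)}_m$, let
$R=\mathbb{C}[X]/(F_2,\dots,F_t)$, let $x_k\in R$ be the class of $X_k$, and let
$U\subset\mathbb{C}^t$ be the common zero set of the $F_i$. We always assume
that $U$ is non-singular, that is, the Jacobian matrix
\[
G=(\partial F_i/\partial X_j)_{2\le i\le t,\ 1\le j\le t}
\]
has rank $t-1$ at every point of $U$.

\head{Proposition 2.2} (Miura \cite{Miura}).
{\itshape
(i) Modulo $F_2,\dots,F_t$, a homogeneous element of $\mathbb{Z}[\lambda,X]$ is
congruent to a $\mathbb{Z}[\lambda]$-linear combination of the $\varphi_m$ that
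is homogeneous of the same degree.

\noindent(ii) The $\varphi_m(x)$, $m\in S$, form a basis of $R$ over
$\mathbb{C}$.

\noindent(iii) $U=C\setminus\{\infty\}$ for a compact Riemann surface $C$ and a
point $\infty\in C$. The ring $R$ consists of the meromorphic functions on $C$
that are holomorphic on $U$. A monomial of degree $m$ has a pole of order
exactly $m$ at $\infty$.

\noindent(iv) The genus $g$ of $C$ satisfies $2g-1=N$.}

\medskip
We call $C$ a telescopic curve. The letters $x,y$ will denote points of $C$,
with coordinates $x_k,y_k$.

\section{Holomorphic 1-forms for telescopic curves}

For a $(t-1)\times t$ matrix $L$, let $[L]_k$ be $(-1)^{k-1}$ times the minor
obtained by deleting the $k$-th column. Put $J_k=[G]_k$; in the notation of
\cite{Ayano}, $J_1=\det G_1$. Let $Q$ be the space of meromorphic differentials
on $C$ that are holomorphic on $U$.

\head{Theorem 3.1} (Ayano \cite{Ayano}).
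{\itshape The differential $\nu=dx_1/J_1(x)$ has divisor $(2g-2)\infty$, and
$dx_k=J_k(x)\nu$ for every $k$. The forms $\varphi_m\nu$, $m\in S$, are a basis
of $Q$. Those with $m\le2g-2$ are a basis of the holomorphic 1-forms on $C$.}

\medskip
We denote the latter by $du_i=\varphi_{m_i}\nu$, where $m_1>\dots>m_g$. The
proof uses Cramer's rule in the following form.

\head{Lemma 3.1.}
{\itshape If $L$ is a complex $(t-1)\times t$ matrix and $Lv=0$, then
$[L]_kv_l=[L]_lv_k$ for all $k,l$.}

\pf{Proof.}
Laplace expansion shows that the vector $([L]_1,\dots,[L]_t)$ lies in $\ker L$.
If it is non-zero, then $L$ has rank $t-1$ and this vector spans $\ker L$.
\qedbox

\pf{Proof of Theorem 3.1.}
The open sets $\{J_k\ne0\}$ cover $U$, and on the $k$-th of them $x_k$ is a
local coordinate by the implicit function theorem. Differentiating $F_i(x)=0$
and applying Lemma 3.1 gives $J_kdx_l=J_ldx_k$. Hence the forms $dx_k/J_k$ glue
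to a holomorphic form $\nu$ on $U$ without zeros, and $dx_k=J_k\nu$. As $x_1$ is
not constant, $J_1\not\equiv0$ and $\nu=dx_1/J_1$ is meromorphic on $C$. Its
divisor has degree $2g-2$, so it equals $(2g-2)\infty$. It follows that
$Q=R\nu$. The remaining assertions hold because the forms $\varphi_m\nu$ have
the distinct orders $2g-2-m$ at $\infty$.
\qedbox

\section{Second kind differentials for telescopic curves}

Let $Y=(Y_1,\dots,Y_t)$ be further variables with $\deg Y_k=a_k$. For
$2\le i\le t$ and $1\le j\le t$ consider the divided differences
\[
h_{ij}=\frac{F_i(Y_1,\dots,Y_{j-1},X_j,\dots,X_t)
-F_i(Y_1,\dots,Y_j,X_{j+1},\dots,X_t)}{X_j-Y_j},
\]
and put $D_k(X,Y)=[(h_{ij})]_k$. Thus $D_1$ is the polynomial $\det H$ of
\cite{Ayano}. Since $h_{ij}$ and $\partial F_i/\partial X_j$ are homogeneous of
degree $e_ia_i-a_j$,
\begin{equation}
D_k,\,J_k\in\mathbb{Z}[\lambda,X,Y]\ \text{ are homogeneous of degree }\
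2g-1+a_k.\label{deg}
\end{equation}
We define the Cauchy kernel
\[
\Omega(x,y)=\frac{D_1(x,y)}{x_1-y_1}\,\nu(x).
\]
Let $c_{mn}$ $(m,n\in S)$ be complex numbers, almost all zero, with $c_{mn}=0$
for $m>2g-2$. We set
\[
dr_i=\sum_{n\in S}c_{m_in}\,\varphi_n\nu,\qquad
\hat\omega(x,y)=d_y\Omega(x,y)+\sum_{i=1}^gdu_i(x)\,dr_i(y).
\]
Let $\Delta\subset C\times C$ be the diagonal. Whenever $s$ is a local
coordinate on $C$, we write $z=s(x)$ and $w=s(y)$.

\head{Definition 4.1.}
A symmetric meromorphic bilinear form on $C\times C$ is a fundamental form if it
is holomorphic outside $\Delta$ and if, near each point of $\Delta$ and in each
local coordinate, it can be written as
\begin{equation}
\Big(\frac1{(z-w)^2}+\text{holomorphic}\Big)dz\,dw.\label{pole}
\end{equation}

\head{Theorem 4.1} (Ayano \cite{Ayano}).
{\itshape
(i) The $c_{mn}$ can be chosen so that $\hat\omega(x,y)=\hat\omega(y,x)$ and
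each $c_{mn}$ is a homogeneous polynomial in $\mathbb{Z}[\lambda]$ of degree
$4g-2-m-n$, depending only on $A_t$. In particular $c_{mn}=0$ when this degree
is negative.

\smallskip\noindent
For every choice of the $c_{mn}$ that makes $\hat\omega$ symmetric, the
following hold.

\smallskip\noindent
(ii) $\hat\omega$ is a fundamental form.

\smallskip\noindent
(iii) The $dr_i$ are of the second kind, and $\{du_i,dr_i\}_{i=1}^g$ is a
symplectic basis of $H^1(C,\mathbb{C})$.}

\medskip
In \cite{Ayano} the coefficient $c_{mn}$ is indexed by the exponents
$(i_1,\dots,i_t)$ of $\varphi_m$ and $(j_1,\dots,j_t)$ of $\varphi_n$. By
Proposition 2.2 (iv), the degree in (i) equals the degree
$2\sum_{k=2}^te_ka_k-\sum_{k=1}^t(i_k+j_k+2)a_k$ stated there.

The proof rests on two lemmas.

\head{Lemma 4.1.}
{\itshape
(i) The form $\Omega$ is holomorphic on $(U\times U)\setminus\Delta$. Near a
point $(p,p)$ with $p\in U$, in any local coordinate,
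\[
\Omega(x,y)=\Big(\frac1{z-w}+\text{holomorphic}\Big)dz.
\]
(ii) The form $d_y\Omega$ is holomorphic on $(C\times U)\setminus\Delta$ and has
the expansion (\ref{pole}) at each $(p,p)$ with $p\in U$.}

\pf{Proof.}
(i) We have $\sum_jh_{ij}\cdot(X_j-Y_j)=F_i(X)-F_i(Y)$, which vanishes on
$U\times U$. So Lemma 3.1 gives
\[
\Omega(x,y)=\frac{D_k(x,y)}{x_k-y_k}\,\nu(x)\qquad\text{for every }k.
\]
At a point outside $\Delta$, choose $k$ with $x_k\ne y_k$; this shows that
$\Omega$ is holomorphic there. At $(p,p)$, choose $k$ with $J_k(p)\ne0$, so that
$x_k$ is a local coordinate. Then
\[
\Omega(x,y)=\frac{D_k(x,y)}{J_k(x)}\cdot
\frac{z-w}{x_k-y_k}\,\frac{dx_k}{dz}\cdot\frac{dz}{z-w}.
\]
The first factor is holomorphic and equals $1$ on $\Delta$, because
$h_{ij}(X,X)=\partial F_i/\partial X_j$. The same is true of
$\frac{z-w}{x_k-y_k}\frac{dx_k}{dz}$. This gives the expansion.

(ii) By (i), only the points of $\{\infty\}\times U$ remain to be considered.
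Let $z$ be a local coordinate vanishing at $x=\infty$. By (\ref{deg}) and
Theorem 3.1, the three expressions
\[
z^{2g-1+a_1}D_1(x,y),\qquad \frac{z^{-a_1}}{x_1-y_1},\qquad z^{2-2g}\nu(x)
\]
are holomorphic near $\{\infty\}\times U$, and their product is $z\Omega$. For
fixed $y\in U$, the only pole of $\Omega(\cdot,y)$ in $U$ is $y$, with residue
$1$. Its residue at $\infty$ is therefore $-1$. Hence $\Omega+dz/z$ is
holomorphic near $\{\infty\}\times U$, and so is $d_y\Omega$.
\qedbox

\head{Lemma 4.2.}
{\itshape There are homogeneous polynomials $b_{mn}\in\mathbb{Z}[\lambda]$ of
degree $4g-2-m-n$, depending only on $A_t$, such that
\[
d_x\Omega(y,x)-d_y\Omega(x,y)
=\sum_{m,n\in S}b_{mn}\,\varphi_m(x)\varphi_n(y)\,\nu(x)\nu(y).
\]}

\pf{Proof.}
Write the left side as $f(x,y)\nu(x)\nu(y)$. The double poles (\ref{pole})
cancel, so $f$ is holomorphic on $U\times U$. Since $dy_k=J_k(y)\nu(y)$, we have
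\[
(x_1-y_1)^2f(x,y)=P(y,x)-P(x,y),
\]
where
\[
P(X,Y)=J_1(Y)D_1+(X_1-Y_1)\sum_{k=1}^tJ_k(Y)\frac{\partial D_1}{\partial Y_k}.
\]
By (\ref{deg}), $P$ is homogeneous of degree $4g-2+2a_1$.

Using Proposition 2.2 (i) in $X$ and in $Y$, reduce $P(Y,X)-P(X,Y)$ to a
$\mathbb{Z}[\lambda]$-linear combination of the $\varphi_m(X)\varphi_n(Y)$. Then
divide by $(X_1-Y_1)^2$, regarded as a monic polynomial in $X_1$. Since $B(A_t)$
does not restrict the first exponent, the quotient $q$ and the remainder $\rho$
are again such combinations, and $q$ is homogeneous of degree $4g-2$. On
$U\times U$ we get
\[
\rho=(x_1-y_1)^2(f-q).
\]
Fix $y\in U$. The function $(f-q)(\cdot,y)$ is meromorphic on $C$ and
holomorphic on $U$, so it lies in $R$. The ring $R$ is free over
$\mathbb{C}[x_1]$, with basis the $\varphi_m$ not involving $x_1$. The
coordinates of $\rho(\cdot,y)$ in this basis have degree at most $1$ in $x_1$
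and are divisible by $(x_1-y_1)^2$, so they vanish. Thus $f=q$, and we take for
$b_{mn}$ the coefficients of $q$.
\qedbox

\pf{Proof of Theorem 4.1 (i).}
The form in Lemma 4.2 changes sign when $x$ and $y$ are exchanged, so
$b_{nm}=-b_{mn}$. Put
\[
c_{mn}=\begin{cases}b_{mn}&(m<n),\\ 0&(m\ge n).\end{cases}
\]
If $c_{mn}\ne0$, then $2m<m+n\le4g-2$. Hence $m\le2g-2$, as the definition of
$\hat\omega$ requires. Moreover $c_{mn}-c_{nm}=b_{mn}$ for all $m,n$. By
Lemma 4.2 this means that
\begin{equation}
d_x\Omega(y,x)-d_y\Omega(x,y)
=\sum_{i=1}^g\big(du_i(x)\,dr_i(y)-dr_i(x)\,du_i(y)\big),\label{W}
\end{equation}
and (\ref{W}) is equivalent to $\hat\omega(x,y)=\hat\omega(y,x)$.
\qedbox

\pf{Proof of Theorem 4.1 (ii).}
The sum $\sum du_i(x)dr_i(y)$ is holomorphic on $C\times U$. So by
Lemma 4.1 (ii), $\hat\omega$ has the required behaviour on $C\times U$, and by
symmetry also on $U\times C$. Only the point $(\infty,\infty)$ is left. In a
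local coordinate at $\infty$, the form $\hat\omega-dz\,dw/(z-w)^2$ is
holomorphic on a bidisc with its centre removed. By Hartogs' theorem it is
holomorphic at the centre too.
\qedbox

\pf{Proof of Theorem 4.1 (iii).}
An element of $Q$ has at most one pole, so it has no residues. In particular
each $dr_i$ is of the second kind.

Let $\eta\in Q$, and let $\phi$ be a meromorphic primitive of $\eta$ near
$\infty$. For $x\in U$, we multiply (\ref{W}) by $\phi(y)$ and take the residue
at $y=\infty$. The first term on the left gives $d\psi(x)$, where
\[
\psi(x)=\Res_{y=\infty}\phi(y)\,\Omega(y,x)
=\sum_{k\ge0}x_1^k\Res_{y=\infty}\frac{\phi(y)D_1(y,x)\,\nu(y)}{y_1^{k+1}}.
\]
Only finitely many of these residues are non-zero, so $\psi\in R$. For the
second term, integration by parts, the residue theorem and Lemma 4.1 (i) give
\[
-\Res_{y=\infty}\phi(y)\,d_y\Omega(x,y)
=\Res_{y=\infty}\Omega(x,y)\,\eta(y)
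=-\Res_{y=x}\Omega(x,y)\,\eta(y)=\eta(x).
\]
Therefore
\begin{equation}
d\psi+\eta=\sum_{i=1}^g\big((\eta\circ dr_i)\,du_i-(\eta\circ du_i)\,dr_i\big).
\label{rep}
\end{equation}

We now use the fact that an exact holomorphic differential on $C$ is zero.
Clearly $du_j\circ du_i=0$. So for $\eta=du_j$, (\ref{rep}) reads
\[
d\psi=\sum_i(du_j\circ dr_i-\delta_{ij})\,du_i,
\]
whence $du_j\circ dr_i=\delta_{ij}$. For $\eta=dr_j$, the terms $dr_j$ on the
two sides of (\ref{rep}) then cancel, leaving
\[
d\psi=\sum_i(dr_j\circ dr_i)\,du_i,
\]
whence $dr_j\circ dr_i=0$. These relations show that the $2g$ classes of the
$du_i$ and $dr_i$ are linearly independent. So they are a symplectic basis of
$H^1(C,\mathbb{C})$.
\qedbox

\head{Example.}
For $F_2=X_2^2-X_1^3-\lambda_2X_1-\lambda_0$ we have $\nu=dx_1/(2x_2)$,
$D_1=X_2+Y_2$ and $P=2Y_2(X_2+Y_2)+(X_1-Y_1)(3Y_1^2+\lambda_2)$. On the curve,
$P(y,x)-P(x,y)=(y_1-x_1)^3$, so $q=Y_1-X_1$. Thus $du_1=\nu$ and $dr_1=x_1\nu$,
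which is the classical pair $du$, $\wp(u)du$.

\section{Sigma functions for telescopic curves}

With Theorem 4.1 in hand, the sigma function is obtained as in
\cite{Nakayashiki,Ayano}. We include the argument to show that the normalized
fundamental form is not needed here either.

Choose a canonical basis $\{\alpha_j,\beta_j\}$ of $H_1(C,\mathbb{Z})$. Let
$2\omega_1$ and $2\omega_2$ be the matrices of the $\alpha$- and $\beta$-periods
of the $du_i$, with rows indexed by $i$. Let $-2\eta_1$ and $-2\eta_2$ be those
of the $dr_i$. Put
\[
\tau=\omega_1^{-1}\omega_2,\qquad
M=\begin{pmatrix}\omega_1&\omega_2\\ \eta_1&\eta_2\end{pmatrix},\qquad
E=\begin{pmatrix}0&I_g\\ -I_g&0\end{pmatrix}.
\]

\head{Proposition 5.1} (generalized Legendre relation).
{\itshape We have ${}^tMEM=-\frac{\pi\sqrt{-1}}2E$. In particular
$\kappa=\eta_1\omega_1^{-1}$ is symmetric, and
$\kappa\omega_2=\eta_2+\frac{\pi\sqrt{-1}}2\,{}^t\omega_1^{-1}$.}

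\pf{Proof.}
Riemann's bilinear relation states that
\[
2\pi\sqrt{-1}\;\eta\circ\eta'=\sum_j\Big(\int_{\alpha_j}\eta\int_{\beta_j}\eta'
-\int_{\beta_j}\eta\int_{\alpha_j}\eta'\Big).
\]
It turns Theorem 4.1 (iii) into $ME\,{}^tM=-\frac{\pi\sqrt{-1}}2E$. Inverting
this and using $E^{-1}=-E$ gives the first assertion. The other two are its
upper blocks.
\qedbox

Let $\tau\delta'+\delta''$ be the Riemann constant for the base point $\infty$.
It is a half period, since $(2g-2)\infty$ is a canonical divisor. Write
$\theta[\delta]$ for the theta function with period matrix $\tau$ and
characteristic $(\delta',\delta'')$.

\head{Definition 5.1.}
The sigma function of $C$ is, up to a non-zero constant factor,
\[
\sigma(u)=\exp\big(\tfrac12\,{}^tu\kappa u\big)\,
\theta[\delta]\big((2\omega_1)^{-1}u\big),\qquad u\in\mathbb{C}^g.
\]

\head{Proposition 5.2.}
{\itshape For $k,l\in\mathbb{Z}^g$ and $v=\omega_1k+\omega_2l$,
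\[
\frac{\sigma(u+2v)}{\sigma(u)}
=\exp\Big(\pi\sqrt{-1}\,({}^tkl+2\,{}^t\delta'k-2\,{}^t\delta''l)
+{}^t(2\eta_1k+2\eta_2l)(u+v)\Big).
\]}

\pf{Proof.}
By Proposition 5.1, the exponent $\frac12\,{}^tu\kappa u$ increases by
\[
{}^t(2\eta_1k+2\eta_2l)(u+v)+\pi\sqrt{-1}\;{}^tl\,(\omega_1^{-1}u+k+\tau l).
\]
The theta factor is multiplied by
\[
\exp\Big(\pi\sqrt{-1}\,\big(2\,{}^t\delta'k-2\,{}^t\delta''l
-{}^tl\,(\omega_1^{-1}u+\tau l)\big)\Big).
\]
Combining the two gives the formula.
\qedbox

\bigskip
\noindent{\Large\bf Appendix}

\appendix

\section{Proof of Proposition 2.1}

Write $m\in S$ as $\sum k_ja_j$ with $k_j\in\mathbb{N}$, and use (\ref{tel}) to
bring $k_i$ below $e_i$, successively for $i=t,\dots,2$. Each step changes only
$k_1,\dots,k_i$. This produces an exponent in $B(A_t)$. Starting from the
expression (\ref{tel}) for $e_ia_i$, it produces one with $k_i=\dots=k_t=0$.

The class of $a_i$ modulo $d_{i-1}$ has order $e_i$. Hence, for an exponent in
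$B(A_t)$, the class of $\sum k_ja_j$ modulo $a_1$ determines
$k_t,k_{t-1},\dots,k_2$ in turn. This proves uniqueness. It also shows that the
$e_2\cdots e_t=a_1$ numbers $r=\sum_{i\ge2}k_ia_i$, $0\le k_i<e_i$, form a
complete system of residues modulo $a_1$, and that $S$ is the union of the sets
$r+a_1\mathbb{N}$. Therefore
\[
\sharp(\mathbb{N}\setminus S)=\sum_r\Big\lfloor\frac r{a_1}\Big\rfloor
=\frac12\sum_{i=2}^t(e_i-1)a_i-\frac{a_1-1}2=\frac{N+1}2.
\]
\qedbox

\section{Proof of Proposition 2.2}

Order the monomials in $X$ by degree, and within each degree lexicographically
with $X_t>\dots>X_1$. By Proposition 2.1, the leading term of $F_i$ is
$X_i^{e_i}$. Division by the $F_i$ can thus be carried out over
$\mathbb{Z}[\lambda]$. It preserves homogeneity and leaves a combination of the
$\varphi_m$, which proves (i). Polynomials with pairwise coprime leading
monomials form a Gr\"obner basis \cite[Ch.~2]{Cox}, which proves (ii).

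For $0\ne f\in R$, let $o(f)$ be the largest $m$ such that $\varphi_m$ occurs in
$f$. When $\lambda=0$, each division step replaces a monomial by another of the
same degree. So for general $\lambda$, a monomial of degree $m$ reduces to
$\varphi_m$ plus terms of lower degree in $X$. It follows that
$o(ff')=o(f)+o(f')$. Hence $R$ is a domain, and $-o$ extends to a valuation of
its fraction field, trivial on $\mathbb{C}$ and with value group $\mathbb{Z}$.

By (ii), $R$ is free of rank $a_1$ over $\mathbb{C}[x_1]$. So $U$ is an
irreducible curve, and $x_1$ has degree $a_1$ on its smooth completion $C$. The
valuation $-o$ defines a point $\infty\in C$ at which a monomial of degree $m$
has a pole of order $m$. In particular $x_1$ has a pole of order $a_1$ there,
and hence no other pole. Since $U$ is non-singular, $R$ is integrally closed. It
is therefore the integral closure of $\mathbb{C}[x_1]$ in the function field,
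which is the ring of functions without poles outside $\infty$. This proves
(iii).

Finally, the pole orders at $\infty$ of the non-zero elements of $R$ form the
set $S$. The Weierstrass gap theorem gives $g=\sharp(\mathbb{N}\setminus S)$,
and (iv) follows from Proposition 2.1.
\qedbox

\begin{thebibliography}{99}

\bibitem{Ayano} T. Ayano, Sigma functions for telescopic curves,
Osaka J. Math. 51 (2014), 459--480; arXiv:1201.0644.

\bibitem{Ayano2} T. Ayano, Hurwitz integrality of the power series expansion of
the sigma function for a telescopic curve, arXiv:2208.10079.

\bibitem{Baker} H. F. Baker, Abelian Functions: Abel's Theorem and the Allied
Theory of Theta Functions, Cambridge University Press, 1897; reissued 1995.

\bibitem{BEL} V. M. Buchstaber, V. Z. Enolskii and D. V. Leykin, Rational
analogues of abelian functions, Funct. Anal. Appl. 33 (1999), 83--94.

\bibitem{Cox} D. Cox, J. Little and D. O'Shea, Ideals, Varieties, and
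Algorithms, Springer.

\bibitem{Eynard} B. Eynard, Combinatorial expression of the fundamental second
kind differential on an algebraic curve, Ann. Inst. H. Poincar\'e D 9 (2022),
219--238.

\bibitem{Klein} F. Klein, Ueber hyperelliptische Sigmafunctionen,
Math. Ann. 27 (1886), 431--464; 32 (1888), 351--380.

\bibitem{KMP} J. Komeda, S. Matsutani and E. Previato, Algebraic construction of
the sigma function for general Weierstrass curves, arXiv:2207.02690.

\bibitem{Lang} S. Lang, Introduction to Algebraic and Abelian Functions,
2nd ed., Springer, 1982.

\bibitem{MK} S. Matsutani and J. Komeda, Sigma functions for a space curve of
type $(3,4,5)$, arXiv:1112.4137.

\bibitem{Miura} S. Miura, Linear codes on affine algebraic curves (in Japanese),
Trans. IEICE J81-A (1998), 1398--1421.

\bibitem{Nakayashiki} A. Nakayashiki, On algebraic expressions of sigma
functions for $(n,s)$ curves, Asian J. Math. 14 (2010), 175--211;
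arXiv:0803.2083.

\bibitem{Onishi} Y. \^Onishi, Hurwitz integrality of power series expansion of
the sigma function for a plane curve, arXiv:1510.03002.

\bibitem{Suzuki} J. Suzuki, Klein's fundamental 2-form of second kind for the
$C_{ab}$ curves, SIGMA 13 (2017), 017.

\end{thebibliography}

\end{document}
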